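\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Alt}{\mathfrak{A}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Nor}{\operatorname{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\uj}{{\underline j}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of the Navarro conjecture for $\Alt_n$]
{A short proof of the Navarro conjecture for the alternating groups}
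\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brunat and Nath established Navarro's Galois refinement of the McKay
conjecture for the alternating groups. We give a short proof of their
theorem, which compares a single square class attached to each character
that splits on restriction. The blockwise version is also obtained, for
every prime.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime, $G$ a finite group and $P$ a Sylow $p$-subgroup of $G$.
Write $\Irr_{p'}(G)$ for the set of irreducible characters of $G$ whose
degree is not divisible by $p$. The McKay conjecture, now a theorem of
Cabanes and Sp\"ath~\cite{CS}, says that $\Irr_{p'}(G)$ and
$\Irr_{p'}(\Nor_G(P))$ have the same size.

Navarro~\cite{NavarroGalois} predicted that the two sets also behave alike
under certain Galois automorphisms. Let $\Q^{\mathrm{ab}}\subset\C$ be the
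field generated by the roots of unity. Let $\cH$ be the group of those
automorphisms $f$ of $\Q^{\mathrm{ab}}$ for which there is $e\in\Z$ with
$f(\omega)=\omega^{p^e}$ for all roots of unity $\omega$ of order prime
to~$p$. It acts on the characters of $G$ and of its subgroups through its
image $\cH_{|G|}$ in the Galois group of the $|G|$-th cyclotomic field. The
prediction is that each $f\in\cH$ has equally many fixed points on the two
sets.

This conjecture has been reduced to simple groups~\cite{NSV}, and is known
for $p=2$~\cite{RSF}. For the alternating groups, it is due to
Nath~\cite{Nath} when $p=2$ and to Brunat and Nath~\cite{BN} when $p$ is
odd. Our purpose is to give a short proof of the main theorem of~\cite{BN}.

\begin{theorem}[Brunat--Nath]\label{thm:main}
Suppose that $p$ is odd and $n\geq p$, and let $P$ be a Sylow $p$-subgroup
of $\Alt_n$. The $p$-core tower defines a natural $\cH_{n!/2}$-equivariant
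bijection
$$\Phi:\Irr_{p'}(\Alt_n)\longrightarrow\Irr_{p'}(\Nor_{\Alt_n}(P)).$$
\end{theorem}

The map $\Phi$, written out in~\eqref{eq:Phi}, is the one of~\cite{BN}, and
the issue is its equivariance. On the local side, the original proof uses
Clifford theory inside the even subgroups of wreath products, with separate
arguments for regular, singular and mixed multipartitions. On the global
side, it follows all the diagonal hooks of a partition as its core is
inserted, and evaluates Jacobi symbols by quadratic reciprocity.

We work instead over the fixed field $K$ of $\cH$. An absolutely irreducible
module over $K$ that is isomorphic to its sign twist carries an intertwining
operator, whose square is a scalar. The class of this scalar modulo squares
determines the action of all of $\cH$ on the two constituents of the
restriction. Locally, one formula gives the operator in every case, so no
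character of an even subgroup has to be constructed. Globally, removing two
mirror-image $p$-hooks off the middle runner multiplies the class by $-1$,
because for odd $x$ the number $x(x-2p)$ is $-1$ modulo $4$ and a square
modulo $p$.

These tools have precedents. The intertwining operators are the classical
\emph{associators}; see Stembridge~\cite{Stembridge}. Their square classes
are a simple case of the Brauer--Wall invariants used by
Turull~\cite{Turull} for spin characters. The closest works we know concern
the double covers of $\sym_n$ and $\Alt_n$, for which see also~\cite{BN2}.
In~\cite{BN3}, Brunat and Nath use associators to determine how the
automorphisms fixing all $p'$-roots of unity act on local spin characters.
In~\cite[\S3]{DHZ}, Du, Huang and Zhang compute a Galois sign by removing
one bar at a time from a bar partition, and Lemma~\ref{lem:step} is an
analogue of that step. They also cite a proof of the Galois version of the
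weight conjecture for $\Alt_n$, which we have not seen and which may contain
a similar computation. We use no result of \cite{BN,BN2,BN3,DHZ}. The
inputs to Theorem~\ref{thm:main} are the classical parametrization of the
$p'$-characters of $\sym_n$ and of its Sylow normalizer, and Frobenius'
formula for the characters of $\Alt_n$.

Section~\ref{sec:sym} recalls this parametrization. The local and global
square classes are computed in Sections~\ref{sec:local}
and~\ref{sec:global}, and Theorem~\ref{thm:main} is deduced in
Section~\ref{sec:proof}. Section~\ref{sec:blocks} gives the blockwise
version, also due to~\cite{BN}, for all primes.

\section{The correspondence for the symmetric groups}\label{sec:sym}

Throughout, $K$ is the subfield of $\Q^{\mathrm{ab}}$ fixed by $\cH$. It
contains the $(p-1)$-th roots of unity. For $a,b\in K^\times$, we write
$a\sim b$ if $a/b$ is a square in $K$. For an odd integer $x$, let
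$\overline x=(-1)^{(x-1)/2}x$ be the one of $\pm x$ that is congruent to $1$
modulo $4$. Thus $\overline{-x}=\overline x$ and
$\overline{xy}=\overline x\,\overline y$.

Each group $G$ below comes with a homomorphism $\sgn:G\to\{\pm1\}$, which is
the usual sign for permutation groups, and the product of the signs for
direct products. We put $G^+=\ker(\sgn)$ and $\chi^*=\sgn\cdot\chi$, and
call $\chi$ \emph{self-associate} if $\chi^*=\chi$. For a partition
$\lambda$ of $n$, the character $\chi_\lambda$ of $\sym_n$ is afforded by
the Specht module $S^\lambda$ over $K$, and
$\chi_\lambda^*=\chi_{\lambda^*}$, where $\lambda^*$ is the conjugate
partition. We call $\lambda$ \emph{symmetric} if $\lambda=\lambda^*$.

\subsection{Core towers}

We recall the abacus (\cite[\S2.7]{JK}, \cite{Olsson}), numbering its
positions by the odd integers. If $\lambda$ has parts
$\ell_1\geq\ell_2\geq\cdots$, continued by zeros, put
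$\beta(\lambda)=\{2(\ell_i-i)+1\mid i\geq1\}$. For odd $x$, one has
\begin{equation}\label{eq:conj}
x\in\beta(\lambda^*)\iff -x\notin\beta(\lambda).
\end{equation}
Let $I=\{0,\ldots,p-1\}$. For $j\in I$, the $j$-th runner is
$R_j=2j+1+2p\Z$, and $-R_j=R_{j^*}$ with $j^*=p-1-j$. The $p$-quotient
$(\lambda^j)_{j\in I}$, the $p$-core $\kappa$ and integers $s_j$ are
uniquely defined by
\begin{equation}\label{eq:quot}
\beta(\lambda)\cap R_j=s_j+p\,\beta(\lambda^j),\qquad
\beta(\kappa)\cap R_j=s_j+p\,\beta(\emptyset).
\end{equation}
The core and the quotient can be prescribed arbitrarily and determine
$\lambda$, and $|\lambda|=|\kappa|+p\sum_j|\lambda^j|$. Removing a box from
$\lambda^j$ replaces some $x\in\beta(\lambda)\cap R_j$ by
$x-2p\notin\beta(\lambda)$. By~\eqref{eq:conj}, conjugating $\lambda$ has
the effect
\begin{equation}\label{eq:conjquot}
\kappa\mapsto\kappa^*,\qquad \lambda^j\mapsto(\lambda^{j^*})^*,\qquad
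s_j\mapsto -s_{j^*}.
\end{equation}

The \emph{$p$-core tower} of $\lambda$ is the family of $p$-cores
$\lambda_\uj$, for $\uj\in I^k$ and $k\geq0$, defined by
$\lambda_{()}=\kappa$ and
$\lambda_{(j_1,\ldots,j_k)}=(\lambda^{j_1})_{(j_2,\ldots,j_k)}$. Every
family of $p$-cores, almost all empty, is the tower of exactly one
partition. Put $c_k(\lambda)=\sum_{\uj\in I^k}|\lambda_\uj|$ and
$\uj^*=(j_1^*,\ldots,j_k^*)$. Then
\begin{equation}\label{eq:tower}
|\lambda|=\sum_{k\geq0}c_k(\lambda)p^k\qquad\text{and}\qquad
(\lambda^*)_{\uj^*}=(\lambda_\uj)^*.
\end{equation}

\subsection{Wreath products and the Sylow normalizer}

Assume that $p$ is odd, and put $o=(p-1)/2$. Let
$Y=\F_p\rtimes\F_p^\times\leq\sym_p$ be the affine group. A generator of
$\F_p^\times$ is a $(p-1)$-cycle, so the sign of $x\mapsto vx+u$ is the
Legendre symbol $\bigl(\frac vp\bigr)$. The irreducible characters of $Y$
are its $p-1$ linear characters, which are $K$-valued and paired off by $*$,
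and the restriction of $\chi_{(p-1,1)}$. Label them $\xi_j$, $j\in I$, so
that $\xi_j^*=\xi_{j^*}$. The non-linear one is then $\xi_o$. For
$\uj\in I^k$, let $V_\uj$ be a $KY^k$-module affording
$\xi_{j_1}\otimes\cdots\otimes\xi_{j_k}$.

Give $Y^k\wr\sym_c$ the sign
$(y_1,\ldots,y_c;\pi)\mapsto\sgn(\pi)\prod_i\sgn(y_i)$. For a partition
$\mu$ of $c$, this group acts on
$U(\uj,\mu)=V_\uj^{\otimes c}\otimes S^\mu$, where $\sym_c$ permutes the
first $c$ factors and acts on the last. Directly from the definition,
\begin{equation}\label{eq:twist}
U(\uj,\mu)\otimes\sgn\simeq U(\uj^*,\mu^*).
\end{equation}
For any partition $\lambda$ and any $k\geq0$, let $\psi_{\lambda,k}$ be the
character of
\begin{equation}\label{eq:psi}
\Ind_{H}^{Y^k\wr\sym_{c_k(\lambda)}}
\bigotimes_{\uj\in I^k}U(\uj,\lambda_\uj),
\qquad\text{where }H=\prod_{\uj\in I^k}Y^k\wr\sym_{|\lambda_\uj|}.
\end{equation}
Here the factors of $H$ correspond to consecutive intervals of
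$\{1,\ldots,c_k(\lambda)\}$, in any order. As $(\lambda_\uj)_{\uj\in I^k}$
runs over all families of partitions of total size $c$, this construction
gives each irreducible character of $Y^k\wr\sym_c$ exactly
once~\cite[\S4.4]{JK}. We set
$$\psi_\lambda=\bigotimes_{k\geq0}\psi_{\lambda,k}\in
\Irr\Bigl(\prod_{k\geq0}Y^k\wr\sym_{c_k(\lambda)}\Bigr).$$
By \eqref{eq:tower} and \eqref{eq:twist}, we have
$\psi_\lambda^*=\psi_{\lambda^*}$.

Now let $n=\sum n_kp^k$ with $0\leq n_k<p$, let $P$ be a Sylow $p$-subgroup
of $\sym_n$, and put $N=\Nor_{\sym_n}(P)$. We use two classical facts
(\cite{Macdonald}, \cite[\S\S1--2]{Fong}). First, $\chi_\lambda$ has
$p'$-degree if and only if $c_k(\lambda)=n_k$ for all $k$. Second,
$\Irr_{p'}(N)=\Irr(N/P')$, and
\begin{equation}\label{eq:N}
N/P'\simeq\prod_{k\geq0}Y^k\wr\sym_{n_k}.
\end{equation}
In this isomorphism, $\sym_{n_k}$ permutes the $P$-orbits of size $p^k$.
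Each of them is a copy of $\F_p^k$, on which the corresponding subgroup
$(\F_p^\times)^k$ of $Y^k$ scales the coordinates. So a transposition of
$\sym_{n_k}$ acts as $p^k$ transpositions, and a generator of a factor
$\F_p^\times$ acts as $p^{k-1}$ cycles of length $p-1$. Both permutations
are odd, while $p$-elements are even. Hence \eqref{eq:N} respects signs.
Since every partition of size less than $p$ is a $p$-core, we obtain the
following.

\begin{proposition}\label{prop:sym}
The map $\chi_\lambda\mapsto\psi_\lambda$ is a bijection from
$\Irr_{p'}(\sym_n)$ to $\Irr_{p'}(N)$ that commutes with $*$. All these
characters are afforded over $K$.
\end{proposition}

\section{Alternating groups: the local side}\label{sec:local}

\subsection{Reduction to square classes}

In this subsection $p$ is any prime. An \emph{associator} of a $KG$-module
$V$ is an invertible $K$-linear map $A:V\to V$ such that $Ag=\sgn(g)\,gA$
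for all $g\in G$. Suppose that $V$ affords a self-associate character
$\chi\in\Irr(G)$. Then $V\simeq V\otimes\sgn$, so an associator $A$ exists.
By Schur's lemma, $A$ is unique up to a factor in $K^\times$, and $A^2$ is a
scalar. We put
$$\Delta(\chi)=A^2\in K^\times,$$
which is well defined up to $\sim$. A tensor product of associators is an
associator for the direct product of the groups, so
\begin{equation}\label{eq:product}
\Delta(\chi_1\otimes\chi_2)\sim\Delta(\chi_1)\Delta(\chi_2).
\end{equation}

Suppose that $G^+\neq G$. By Clifford theory, a pair $\chi\neq\chi^*$ in
$\Irr(G)$ restricts to a single irreducible character of $G^+$, and a
self-associate $\chi$ restricts to a sum $\chi^++\chi^-$ of two distinct
ones. This lists $\Irr(G^+)$ without repetition. For $X\subseteq\Irr(G)$, we
write $X^+$ for the set of irreducible characters of $G^+$ lying under a
member of $X$.

\begin{lemma}\label{lem:values}
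Suppose that $G^+\neq G$, and let $\chi\in\Irr(G)$ be self-associate and
afforded over $K$. Then $\Delta(\chi)\sim z^2$ for every non-zero value $z$
of $\chi^+-\chi^-$. An element of $\cH$ fixes $\chi^+$ and $\chi^-$ if it
fixes $\sqrt{\Delta(\chi)}$, and exchanges them otherwise.
\end{lemma}

\begin{proof}
The eigenspaces of $A$ on $V\otimes_K\C$, for the eigenvalues
$\pm\sqrt{\Delta(\chi)}$, are stable under $G^+$ and exchanged by the other
elements of $G$. They therefore afford $\chi^+$ and $\chi^-$. For a suitable
choice of the square root,
$$\sqrt{\Delta(\chi)}\,(\chi^+-\chi^-)(g)=\operatorname{tr}(Ag)\in K
\qquad(g\in G^+).$$
Both claims follow, since $\chi^+\neq\chi^-$ and $\chi^++\chi^-$ is
$K$-valued.
\end{proof}

\begin{corollary}\label{cor:reduction}
For $i=1,2$, let $G_i\neq G_i^+$, and let $X_i\subseteq\Irr(G_i)$ be a
$*$-stable set of characters afforded over $K$. Let $\Omega:X_1\to X_2$ be a
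bijection that commutes with $*$, such that
$\Delta(\Omega(\chi))\sim\Delta(\chi)$ whenever $\chi=\chi^*$. Then
$$\Res\chi\mapsto\Res\Omega(\chi)\quad(\chi\neq\chi^*),\qquad
\chi^\pm\mapsto\Omega(\chi)^\pm\quad(\chi=\chi^*)$$
is an $\cH$-equivariant bijection $X_1^+\to X_2^+$, for any choice of the
labels $\pm$.
\end{corollary}

\begin{proof}
The characters of the first kind are $K$-valued, hence fixed by $\cH$. For
the others, apply Lemma~\ref{lem:values}.
\end{proof}

\subsection{Associators of induced modules}

\begin{lemma}\label{lem:induction}
Let $H\leq G$, and let $t\in\Nor_G(H)$ satisfy $t^2=1$. Let $U$ be a
$KH$-module and $A:U\to U$ a linear map such that $A^2=a\in K^\times$ and
\begin{equation}\label{eq:twisted}
Ah=\sgn(h)\,(tht)A\qquad(h\in H).
\end{equation}
Then $\Ind_H^GU$ has an associator whose square is $\sgn(t)\,a$.
\end{lemma}

\begin{proof}
On $KG\otimes_{KH}U$, put
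$\widetilde A(g\otimes u)=\sgn(g)\,gt\otimes Au$. This is well defined,
because
$$\sgn(gh)\,ght\otimes Au=\sgn(gh)\,gt\otimes(tht)Au
=\sgn(g)\,gt\otimes Ahu.$$
Clearly $\widetilde Ag=\sgn(g)\,g\widetilde A$ for $g\in G$, and
$\widetilde A^2(g\otimes u)=\sgn(g)\sgn(gt)\,g\otimes au$.
\end{proof}

Let $p$ be odd and $\lambda$ symmetric. The only fixed point of $*$ on $I^k$
is $\underline o=(o,\ldots,o)$. We call $\mu_k=\lambda_{\underline o}$ the
$k$-th \emph{central core} of $\lambda$, and put $m_k=|\mu_k|$. In
particular, $\mu_0$ is the $p$-core of $\lambda$. By~\eqref{eq:tower},
$\mu_k$ is symmetric and $c_k(\lambda)-m_k$ is even. Define the integer
$$r(\lambda)=\frac12\sum_{k\geq0}(c_k(\lambda)-m_k)p^k
=\frac12\Bigl(|\lambda|-\sum_{k\geq0}m_kp^k\Bigr).$$

\begin{proposition}\label{prop:local}
If $p$ is odd and $\lambda$ is symmetric, then
$$\Delta(\psi_\lambda)\sim(-1)^{r(\lambda)}
\prod_{k\geq0}\overline p^{\,km_k}\Delta(\chi_{\mu_k}).$$
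\end{proposition}

\begin{proof}
Let $\tau\in Y$ be the translation by $1$, and consider the operator
$\Gamma=\sum_{u=1}^{p-1}\bigl(\frac up\bigr)\tau^u$ on $V_o$. Conjugation by
$x\mapsto vx+u$ multiplies $\Gamma$ by $\bigl(\frac vp\bigr)$. The
eigenvalues of $\tau$ on $V_o$ are primitive $p$-th roots of unity, so
$\Gamma$ acts on each eigenvector by a quadratic Gauss sum, whose square is
$\overline p$ \cite[\S6.3]{IR}. Thus $\Gamma$ is an associator with
$\Gamma^2=\overline p$.

Fix $k$. We apply Lemma~\ref{lem:induction} to the module~\eqref{eq:psi}.
Let $t\in\sym_{c_k(\lambda)}$ map the interval of each $\uj$ increasingly
onto that of $\uj^*$. Then $t$ is a product of $(c_k(\lambda)-m_k)/2$
disjoint transpositions, and conjugation by $t$ exchanges the factors $\uj$
and $\uj^*$ of $H$. We define $A$ as a tensor product over the orbits of $*$
on $I^k$, so \eqref{eq:twisted} can be checked one orbit at a time.

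For an orbit $\{\uj,\uj^*\}$ of size two, let $\rho$ be the representation
on $E=U(\uj,\lambda_\uj)$. By \eqref{eq:tower} and \eqref{eq:twist}, we may
realize $U(\uj^*,\lambda_{\uj^*})$ as $\sgn\cdot\rho$ on the same space $E$.
An element $h=(h_1,h_2)$ of the two corresponding factors of $H$, and its
conjugate $tht=(h_2,h_1)$, then act on $E\otimes E$ by
$$\sgn(h_2)\,\rho(h_1)\otimes\rho(h_2)\qquad\text{and}\qquad
\sgn(h_1)\,\rho(h_2)\otimes\rho(h_1).$$
Hence the flip $u\otimes u'\mapsto u'\otimes u$
satisfies~\eqref{eq:twisted}. Its square is $1$.

The remaining factor of $H$ is centralized by $t$, and acts on
$(V_o^{\otimes k})^{\otimes m_k}\otimes S^{\mu_k}$. Here we take
$(\Gamma^{\otimes k})^{\otimes m_k}\otimes A_k$, where $A_k$ is an
associator of $S^{\mu_k}$. This is an associator, because
$(\Gamma^{\otimes k})^{\otimes m_k}$ is one for the base group and commutes
with the permutations of the $m_k$ factors. Its square is
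$\overline p^{\,km_k}\Delta(\chi_{\mu_k})$.

Lemma~\ref{lem:induction} now gives
$$\Delta(\psi_{\lambda,k})\sim(-1)^{(c_k(\lambda)-m_k)/2}\,
\overline p^{\,km_k}\Delta(\chi_{\mu_k}).$$
Take the product over $k$, using \eqref{eq:product} and the fact that $p$ is
odd.
\end{proof}

\section{Alternating groups: the global side}\label{sec:global}

Let $\lambda$ be a symmetric partition of $n$. Its diagonal hook lengths
$h_1,\ldots,h_d$ are the positive elements of $\beta(\lambda)$, and their
sum is $n$. For $n\geq2$, Frobenius' formula \cite[2.5.13]{JK} states that
$\chi_\lambda^+-\chi_\lambda^-$ takes the values
$\pm\sqrt{(-1)^{(n-d)/2}h_1\cdots h_d}$ on the elements of cycle type
$(h_1,\ldots,h_d)$. By Lemma~\ref{lem:values},
\begin{equation}\label{eq:frobenius}
\Delta(\chi_\lambda)\sim\prod_{h\in\beta(\lambda),\ h>0}\overline h.
\end{equation}
This also holds for $n\leq1$, where the identity is an associator.

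\begin{lemma}\label{lem:step}
Let $\lambda$ be symmetric, and let $j\in I$ with $j\neq j^*$. Let $\nu$ be
a symmetric partition obtained by removing a box from $\lambda^j$ and the
transposed box from $\lambda^{j^*}$, the core and the other components being
unchanged. Then
$$\Delta(\chi_\lambda)\sim
\begin{cases}
-\Delta(\chi_\nu)&\text{if $p$ is odd},\\
-3\,\Delta(\chi_\nu)&\text{if $p=2$}.
\end{cases}$$
\end{lemma}

\begin{proof}
To pass from $\beta(\lambda)$ to $\beta(\nu)$, one replaces some $x\in R_j$
by $y=x-2p$, and $-y\in R_{j^*}$ by $-x$. The four numbers $\pm x,\pm y$ are
distinct, since $j\neq j^*$. So the positive integers lying in exactly one
of the two sets are $|x|$ and $|y|$, and \eqref{eq:frobenius} gives
$$\Delta(\chi_\lambda)\sim\overline{xy}\,\Delta(\chi_\nu),
\qquad\text{where } xy=x^2-2px.$$

Recall that $a\sim1$ if the integer $a$ is a non-zero square modulo $p$ (for
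$p$ odd), or if $a\equiv1\bmod 8$ (for $p=2$). Indeed, $\Q(\sqrt a)$ then
lies in a cyclotomic field of conductor prime to $p$, on which $\cH$ acts by
powers of the Frobenius automorphism at~$p$. This automorphism fixes
$\sqrt a$, because $p$ splits completely in $\Q(\sqrt a)$
\cite[Chapter~13]{IR}.

If $p$ is odd, then $xy\equiv-1\bmod4$, so $\overline{xy}=-xy$. The odd
multiples of $p$ form the runner $R_o\neq R_j$, so
$xy\equiv x^2\not\equiv0\bmod p$ and $xy\sim1$. If $p=2$, then
$xy\equiv-3\bmod8$, so $\overline{xy}=xy\sim-3$.
\end{proof}

\begin{proposition}\label{prop:global}
If $p$ is odd and $\lambda$ is symmetric, then
$$\Delta(\chi_\lambda)\sim(-1)^{r(\lambda)}
\prod_{k\geq0}\overline p^{\,km_k}\Delta(\chi_{\mu_k}).$$
\end{proposition}

\begin{proof}
We use induction on $|\lambda|$, the empty partition being trivial. Put
$\mu=\lambda^o$ and $e=\sum_{j<o}|\lambda^j|$. After $e$ steps as in
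Lemma~\ref{lem:step}, we reach the partition $\nu$ with core $\mu_0$ and
quotient $(\emptyset,\ldots,\emptyset,\mu,\emptyset,\ldots,\emptyset)$.
By~\eqref{eq:conjquot}, $\mu$ is symmetric and $s_o=0$. Hence,
by~\eqref{eq:quot}, the positive elements of $\beta(\nu)$ are those of
$\beta(\mu_0)$, which lie outside $R_o$, and those of $p\,\beta(\mu)$. The
number of diagonal hooks of $\mu$ has the parity of $|\mu|$, so
\eqref{eq:frobenius} yields
\begin{equation}\label{eq:recursion}
\Delta(\chi_\lambda)\sim(-1)^e\Delta(\chi_\nu)\sim
(-1)^e\,\overline p^{\,|\mu|}\,\Delta(\chi_{\mu_0})\,\Delta(\chi_\mu).
\end{equation}
The central cores of $\mu$ are $\mu_1,\mu_2,\ldots$, so by induction and by
the definition of $r$,
$$\Delta(\chi_\mu)\sim(-1)^{r(\mu)}
\prod_{k\geq1}\overline p^{\,(k-1)m_k}\Delta(\chi_{\mu_k}),\qquad
|\mu|=2r(\mu)+\sum_{k\geq1}m_kp^{k-1}.$$
The last equality shows that $|\mu|\equiv\sum_{k\geq1}m_k\bmod2$. Together
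with $|\lambda|=m_0+p(2e+|\mu|)$, it also shows that
$r(\lambda)=p(e+r(\mu))\equiv e+r(\mu)\bmod 2$. Substituting
in~\eqref{eq:recursion} completes the proof.
\end{proof}

\begin{example}
Take $p=3$ and $\lambda=(5,4,3,2,1)$, with diagonal hook lengths $9,5,1$.
The step with $x=5$ and $y=-1$ removes $5$ and $1$, and leaves
$\nu=(5,1^4)$. The only non-empty central core is $\mu_2=(1)$, and
$r(\lambda)=3$. The proposition reads $45\sim-9$, which holds since
$-5\equiv1\bmod3$.
\end{example}

\section{Proof of Navarro's conjecture for the alternating groups}
\label{sec:proof}

Let $p$ be odd. By Propositions~\ref{prop:local} and~\ref{prop:global},
\begin{equation}\label{eq:match}
\Delta(\chi_\lambda)\sim\Delta(\psi_\lambda)\quad
\text{for every symmetric partition }\lambda.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The group $P$ is a Sylow $p$-subgroup of $\sym_n$. If $N=\Nor_{\sym_n}(P)$,
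then $\Nor_{\Alt_n}(P)=N^+$, and $N^+\neq N$ by~\eqref{eq:N} since
$n\geq p$. As $p$ is odd, we have $\Irr_{p'}(\Alt_n)=\Irr_{p'}(\sym_n)^+$
and $\Irr_{p'}(N^+)=\Irr_{p'}(N)^+$. By Proposition~\ref{prop:sym}
and~\eqref{eq:match}, Corollary~\ref{cor:reduction} applies. It shows that
\begin{equation}\label{eq:Phi}
\Phi(\Res\chi_\lambda)=\Res\psi_\lambda\quad(\lambda\neq\lambda^*),\qquad
\Phi(\chi_\lambda^\pm)=\psi_\lambda^\pm\quad(\lambda=\lambda^*)
\end{equation}
is a bijection that commutes with $\cH$, and hence with $\cH_{n!/2}$.
\end{proof}

\begin{remark}
The proof applies to every choice of the labels $\pm$, and in particular to
the one made in~\cite{BN}. The map $\Phi$ also commutes with conjugation by
$N$, since on both sides an odd element exchanges the labels $\pm$ and fixes
the other characters.
\end{remark}

\section{The blockwise conjecture for the alternating groups}
\label{sec:blocks}

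Write $\Irr_0(b)$ for the set of characters of height zero in a block $b$. A
block of defect zero is its own Brauer correspondent, so the blockwise
conjecture of~\cite{NavarroGalois} for $\Alt_n$ follows from the next
result.

\begin{theorem}[Brunat--Nath]\label{thm:blocks}
Let $p$ be any prime, $b$ a $p$-block of $\Alt_n$ with defect group
$D\neq1$, and $b'$ its Brauer correspondent in $\Nor_{\Alt_n}(D)$. There is
an $\cH$-equivariant bijection $\Irr_0(b)\to\Irr_0(b')$.
\end{theorem}

Let $B$ be a block of $\sym_n$ covering $b$. We recall its description
from~\cite[\S11]{Olsson}. It consists of the $\chi_\lambda$ with a given
$p$-core $\gamma$. If $n=|\gamma|+pw$, a Sylow $p$-subgroup $Q$ of
$\sym_{pw}$ is a defect group of $B$; here $w>0$ since $D\neq1$. If
$pw=\sum_{k\geq1}w_kp^k$ with $0\leq w_k<p$, the height of $\chi_\lambda$ is
\begin{equation}\label{eq:height}
\frac1{p-1}\sum_{k\geq1}(c_k(\lambda)-w_k).
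\end{equation}
It is zero exactly when $c_k(\lambda)=w_k$ for all $k\geq1$.

We use the standard properties of covering blocks
\cite[Chapter~9]{NavarroBook}. The character of $B$ with quotient
$((w),\emptyset,\ldots,\emptyset)$ restricts irreducibly to $\Alt_n$. Thus
$b$ is $\sym_n$-stable, and we may take $D=Q^+$. As $D\neq1$, it moves all
$pw$ letters, so
$$L:=\Nor_{\sym_n}(D)=\sym_{|\gamma|}\times M,\qquad
\text{where }M=\Nor_{\sym_{pw}}(D).$$
The block $b'$ of $L^+$ is $L$-stable, because $b$ is. By the
Harris--Kn\"orr theorem \cite[(9.28)]{NavarroBook}, it is covered by a block
$B'$ of $L$ that induces to $B$ and has the same defect as $B$. Stability
gives $\Irr(b)=\Irr(B)^+$ and $\Irr(b')=\Irr(B')^+$.

\subsection{Odd primes}

Here $D=Q$, and $B'$ is the Brauer correspondent of $B$.
By~\cite[\S2]{Fong},
$$\Irr_0(B')=\{\chi_\gamma\otimes\theta\mid\theta\in\Irr_{p'}(M)\}.$$
By \eqref{eq:height}, and \eqref{eq:N} applied to $M$, the map
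$\chi_\lambda\mapsto\psi_\lambda$ is a bijection $\Irr_0(B)\to\Irr_0(B')$.
The same formula gives a bijection
$$\Irr_0(B)\cup\Irr_0(B)^*\longrightarrow\Irr_0(B')\cup\Irr_0(B')^*,$$
which commutes with $*$, and preserves $\Delta$ by~\eqref{eq:match}. Since
$p$ is odd, passing to constituents in the even subgroups preserves heights.
Corollary~\ref{cor:reduction} proves Theorem~\ref{thm:blocks} in this case.

\subsection{The prime $2$}

Here $w\geq2$ and $[Q:D]=2$. The $2$-core $\gamma$ is a staircase, so it is
symmetric and is the only $2$-core of its size. If $w=2$, then $M=\sym_4$.
If $w\geq3$, then $M=Q$, because the Sylow $2$-subgroups of $\Alt_m$ are
self-normalizing for $m\geq6$ (see~\cite{Kondratev}). In both cases $M$ has
a single $2$-block, with defect group $Q$. The factor of $B'$ in
$\sym_{|\gamma|}$ therefore has defect zero, whence
$$\Irr(B')=\{\chi_\gamma\otimes\theta\mid\theta\in\Irr(M)\}.$$
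The height of $\chi_\gamma\otimes\theta$ is the $2$-adic valuation of
$\theta(1)$.

On passing to the even subgroup, the height drops by one for a
self-associate character and is unchanged otherwise. So $\Irr_0(b)=X_1^+$
and $\Irr_0(b')=X_2^+$, where $X_1\subseteq\Irr(B)$ and
$X_2\subseteq\Irr(B')$ consist of the characters of height zero, none of
which is self-associate, and of the self-associate characters of height one.
Both sets are $*$-stable. By Corollary~\ref{cor:reduction}, it is enough to
check that each $X_i$ is afforded over $K$ and has the following properties.
\begin{enumerate}
\item It contains exactly $\prod_{w_k=1}2^k$ characters of height zero.
\item It contains $w/2$ self-associate characters if $w$ is a power of $2$,
and none otherwise. Each of them has
$\Delta\sim(-3)^{w/2}\Delta(\chi_\gamma)$.
\end{enumerate}

Consider $X_1$, which is afforded by Specht modules. A tower of height zero
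is obtained by placing one box at one of $2^k$ positions, for each $k$ with
$w_k=1$. This gives~(1). Let $s=\sum w_k$, the binary digit sum of $w$. If
$\lambda$ is symmetric, then $c_k(\lambda)$ is even for $k\geq1$, since $*$
has no fixed point on $I^k$. From $w=\sum_{k\geq1}(c_k(\lambda)/2)2^k$ we
get $\sum_{k\geq1}c_k(\lambda)\geq2s$, so the height is at least $s$. It
equals one exactly when $w=2^a$ and the tower consists of $\gamma$ and two
single boxes, at positions $\uj,\uj^*\in I^a$. There are $w/2$ such towers,
and $w/2$ applications of Lemma~\ref{lem:step} give the value of $\Delta$
in~(2).

Consider $X_2$. By~\eqref{eq:product}, we need only examine $\theta$. If
$w=2$, then $\Irr(\sym_4)$ consists of four characters of odd degree and of
$\chi_{(2,2)}$, which has degree $2$ and $\Delta\sim-3$
by~\eqref{eq:frobenius}. This is as required.

Let $w\geq3$. Then $M=\prod_{w_k=1}Q_k$, where $Q_0=1$ and
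$Q_k=Q_{k-1}\wr\sym_2$. The abelianization of $Q_k$ is elementary abelian of
order $2^k$, so the linear characters of $M$ are rational and (1) holds. A
self-associate $\theta$ is a tensor product of $s$ self-associate
characters, each of even degree. Thus $\theta(1)=2$ forces $w=2^a$ with
$a\geq2$, and $M=Q_a\wr\sym_2$. The irreducible characters of degree $2$ of
this group are the $\Ind_{Q_a\times Q_a}^M(\alpha\otimes\alpha')$, indexed
by the unordered pairs of distinct linear characters of $Q_a$. They are
afforded over $\Q$, and the self-associate ones are the $w/2$ for which
$\alpha'=\alpha^*$. For these, apply Lemma~\ref{lem:induction} with $A=1$
and with $t$ the generator of $\sym_2$, a product of $w$ transpositions. It
gives $\Delta(\theta)\sim1\sim(-3)^{w/2}$. This proves (2), and completes
the proof of Theorem~\ref{thm:blocks}.\qed

\end{document}
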